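\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\shW}{\mathcal{W}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\numberwithin{equation}{section}

\begin{document}

\title[On deep Frobenius descent and interpolation]
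{On deep Frobenius descent and interpolation of bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\shE$ be a vector bundle on a smooth projective relative curve over a
finitely generated domain $R \supseteq \ZZ$. By a theorem of Brenner and Kaid,
$\shE$ is semistable on the generic fiber if its reductions descend along
powers of the Frobenius which are large compared with the size of the residue
fields. We give a short proof, with a smaller constant. It rests on the fact
that a map of degree $d$ from a curve to projective space is determined by its
restriction to a divisor of degree $2d+1$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{deep}. Let
$R \supseteq \ZZ$ be a finitely generated domain, let $C \to \Spec R$ be a
smooth projective relative curve of genus $g$ and let $\shE$ be a vector
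bundle of rank $r$ on $C$. We write $\shE_0$ for its restriction to the
generic fiber $C_0$ and $\shE_\fop$ for its restriction to the fiber $C_\fop$
over a closed point $\fop$. The curve $C_\fop$ is defined over the finite
field $\kappa(\fop)$ and carries the absolute Frobenius morphism $F$. An
\emph{$e$th Frobenius descent} of $\shE_\fop$ is a vector bundle $\shF$ on
$C_\fop$ with $F^{e*}(\shF) \cong \shE_\fop$. Pairs
$(\fop_n,e_n)_{n \in \NN}$ form a \emph{Frobenius descent sequence} if each
$\shE_{\fop_n}$ has an $e_n$th Frobenius descent.

H. Brenner and A. Kaid showed in \cite{remark} that a first Frobenius descent
at infinitely many primes does not make $\shE_0$ semistable, and in
\cite[Section 4]{deep} that $e_n \to \infty$ is not enough either. Their main
theorem \cite[Theorem 3.4]{deep} says that
$e_n - |\kappa(\fop_n)|^c \to \infty$ is enough. Here $c=c(r,g)$ is a constant
such that a curve of genus $g$ over a finite field $K$ carries at most $|K|^c$
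semistable bundles of rank $r$ and degree zero. A. Langer
\cite[Section 2]{langer} extended the theorem to higher dimensions, relying on
his boundedness theorem for semistable sheaves.

Most of the work in the proof of Brenner and Kaid goes into the existence of
$c$. They describe a bundle by generators and relations, and they control the
relations by an induction along the Harder-Narasimhan filtration of the syzygy
bundle. Our point is that the relations are not needed: the values of the
generators on one fixed divisor already determine the bundle
(Lemma \ref{interpolation}). This gives the constant
\[
c_0 := r^2(g+1)(4gr+1),
\]
whereas the one in \cite{deep} has order $r^4g^6$. For the passage to
characteristic zero, \cite{deep} goes through strong semistability and the
openness of semistability, which is usually proved with relative Quot schemes
\cite[Proposition 2.3.1]{huybrechtslehn}. We need only the semicontinuity of
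$h^0$ (Lemma \ref{periodic}). Thus no Harder-Narasimhan filtration, Quot
scheme or boundedness theorem enters the argument, not even through a
citation. The outcome is Theorem \ref{main}, a criterion at a single closed
point, of which the theorem of Brenner and Kaid is an immediate consequence
(Corollary \ref{brennerkaid}).

Several ideas are taken from earlier work. We keep the plan of \cite{deep},
which is to find a repetition among the descent bundles, and its use of a
globally generated twist of $\shE$ to get bounds independent of $\fop$. The
repetition argument goes back to H. Lange and U. Stuhler \cite{langestuhler}
(see also \cite[Lemma 3.1]{brennertest}), and the semistability of deep
descent bundles to D. Gieseker \cite[Lemma 5]{gieseker}. Recording a quotient
of a trivial bundle by its fibers at finitely many points is a device from the
construction of moduli spaces by D. Mumford and C. S. Seshadri (see
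\cite{seshadriunitary} and \cite[Chapter 5]{newstead}).
Lemma \ref{interpolation} is an effective form of it which requires no
rational points. Testing semistability by sections of tensor constructions or
Frobenius pull-backs is also familiar; see for instance
\cite{brennersteinbuch}.

The note is arranged as follows. Section \ref{sectioninterpolation} concerns a
single curve and contains the interpolation lemma and the count of semistable
bundles. Section \ref{sectiondescent} turns to relative curves, proves the
theorem and compares the constants.

\section{Interpolation and semistable bundles over a finite field}
\label{sectioninterpolation}

We first fix the terminology. A curve $X$ over a field $K$ is always smooth,
projective and geometrically connected. The slope of a vector bundle $\shV$ on
$X$ is $\deg(\shV)/\rk(\shV)$. The bundle is \emph{semistable} if, over
$\bar K$, no non-zero subsheaf has larger slope, or equivalently no non-zero
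quotient bundle has smaller slope. We denote by $N_r(X)$ the number of
isomorphism classes of semistable bundles of rank $r$ and degree zero on $X$.

Besides Riemann-Roch and Serre duality we use the theorem of F. K. Schmidt
that a curve over a finite field has a line bundle of degree one
\cite[Corollary 5.1.11]{stichtenoth}. Such a line bundle is also the starting
point of the count in \cite{deep}.

An effective divisor $Z \subset X$ is a finite scheme, possibly non-reduced,
so $\shV|_Z$ is free. After a choice of basis, the restriction to $Z$ of a map
$\shO_X^s \to \shV$ is a matrix with entries in $\Gamma(Z,\shO_Z)$.

\begin{lemma}
\label{interpolation}
Let $u: \shO_X^s \to \shV$ and $v: \shO_X^s \to \shW$ be surjections onto
vector bundles of rank $r$ on a curve $X$, and let $Z$ be an effective divisor
with $\deg(Z) > \deg(\shV) + \deg(\shW)$. If $u|_Z$ and $v|_Z$ have the same
matrix with respect to some bases of $\shV|_Z$ and $\shW|_Z$, then
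$\shV \cong \shW$.
\end{lemma}

\begin{proof}
Let $u_I \in \Gamma(X,\det \shV)$ and $v_I \in \Gamma(X,\det \shW)$ be the
maximal minors, indexed by the $r$-element subsets $I$ of $\{1,\ldots,s\}$.
The sections
\[
u_I \otimes v_J - u_J \otimes v_I \in \Gamma(X,\det \shV \otimes \det \shW)
\]
vanish on $Z$, because the two matrices agree. They lie in a line bundle of
degree less than $\deg(Z)$, so they are zero. Hence the two maps from $X$ to
the Grassmannian of rank $r$ quotients of $K^s$ given by $u$ and $v$ have
proportional Pl\"ucker coordinates, and therefore coincide. Both $\shV$ and
$\shW$ are the pull-back of the universal quotient bundle under this map.
\end{proof}

\begin{proposition}
\label{count}
Let $X$ be a curve of genus $g$ over a finite field $K$. Then
$N_r(X) \leq |K|^{c_0}$, where $c_0 = r^2(g+1)(4gr+1)$.
\end{proposition}

\begin{proof}
By Schmidt's theorem and Riemann-Roch we can fix a line bundle $\shL$ of
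degree $2g$ and an effective divisor $Z$ of degree $4gr+1$. Let $\shF$ be
semistable of rank $r$ and degree zero, so that $\shV := \shF \otimes \shL$ is
semistable of slope $2g$.

We recall the standard argument that $\shV$ is globally generated (cf.
\cite[Lemme 20]{seshadrifibre}). Over $\bar K$ there is no non-zero map from
$\shV$ to $\omega_X$ or to $\omega_X(x)$, for any point $x$, since these line
bundles have degree less than $2g$. By Serre duality
$H^1(\shV) = H^1(\shV(-x)) = 0$. So $\shV$ is globally generated and
$h^0(\shV) = r(g+1) =: s$, over $\bar K$ and hence over $K$.

Now choose a surjection $\shO_X^s \to \shV$ and a basis of $\shV|_Z$. This
gives an $r \times s$ matrix over the ring $\Gamma(Z,\shO_Z)$, which has
$|K|^{4gr+1}$ elements. As $\deg(Z) > 2\deg(\shV)$, the matrix determines
$\shV$, and so $\shF$, up to isomorphism by Lemma \ref{interpolation}. There
are $|K|^{rs(4gr+1)} = |K|^{c_0}$ such matrices.
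\end{proof}

\begin{example}
The bound in Lemma \ref{interpolation} is sharp. On $\PP^1 = \Proj K[S,T]$
and for $d \geq 1$, the surjections $(1,0): \shO^2 \to \shO$ and
$(S^d,T^d): \shO^2 \to \shO(d)$ have the same matrix on the divisor $T^d=0$ of
degree $d$, with respect to the bases $1$ and $S^d$.
\end{example}

\section{Frobenius descent and semistability on relative curves}
\label{sectiondescent}

Throughout this section $R \supseteq \ZZ$ is a finitely generated domain,
$C \to \Spec R$ is a smooth projective morphism whose fibers are curves,
$\shO_C(1)$ is a relatively very ample line bundle and $\shE$ is a vector
bundle of rank $r$ on $C$. The genus $g$, the degree $h$ of $\shO_C(1)$ and
the degree $\deg(\shE)$ are the same on all fibers.

We use two standard facts about a vector bundle $\shT$ on $C$. The twist
$\shT(a)$ is globally generated for $a \gg 0$
\cite[Theorem II.5.17]{hartshorne}, and
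$h^0(C_\fop,\shT_\fop) \geq h^0(C_0,\shT_0)$ for all $\fop$ by semicontinuity
\cite[Theorem III.12.8]{hartshorne}. On a fiber of characteristic $p$, the
functor $F^*$ raises the entries of transition matrices and the local
coordinates of sections to the $p$th power. So it multiplies degrees by $p$
and takes non-zero sections to non-zero sections. It commutes with tensor and
exterior powers and with extension of the base field.

\begin{lemma}
\label{periodic}
If $F^{e*}(\shE_\fop) \cong \shE_\fop$ for some closed point $\fop$ and some
$e \geq 1$, then $\shE_0$ is semistable.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic of $\kappa(\fop)$. From
$p^e\deg(\shE) = \deg(\shE)$ we get $\deg(\shE)=0$. Suppose that $\shE_0$ has,
over the algebraic closure, a subsheaf $\shG$ of rank $k$ and positive degree.
By Riemann-Roch, $(\det \shG)^{\otimes m}(-1)$ has a non-zero section for some
$m \geq 1$. Put $\shT := (\bigwedge^k \shE)^{\otimes m}$. Then $\shT(-1)$ has
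a non-zero section on the geometric generic fiber, hence on $C_0$, and by
semicontinuity on $C_\fop$. Since $F^{e*}(\shT_\fop) \cong \shT_\fop$, pulling
back this section gives
\[
H^0(C_\fop,\shT_\fop(-p^{je})) \neq 0 \quad \text{for all } j \geq 0 .
\]
This is absurd, as sufficiently negative twists of a vector bundle on a curve
have no non-zero sections.
\end{proof}

We now choose $a \geq 0$ such that $\shE(a)$ is globally generated, and
$t \in \NN$ such that
\begin{equation}
\label{choice}
2^t > \max(|\deg(\shE)|,\, rah).
\end{equation}
Neither choice involves a closed point of $\Spec R$.

\begin{theorem}
\label{main}
Suppose that for one closed point $\fop \in \Spec R$ the bundle $\shE_\fop$
has an $e$th Frobenius descent with $e \geq N_r(C_\fop) + t$. Then $\shE_0$ is
semistable. In particular, $e \geq |\kappa(\fop)|^{c_0} + t$ is sufficient.
\end{theorem}

\begin{proof}
Let $p$ be the characteristic of $\kappa(\fop)$, let $N := N_r(C_\fop)$ and
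write $\shE_\fop \cong F^{e*}(\shF)$. For $0 \leq i \leq N$ put
$\shF_i := F^{i*}(\shF)$. Then $F^{(e-i)*}(\shF_i) \cong \shE_\fop$ and
$p^{e-i} \geq 2^t$. The equality $p^{e-i}\deg(\shF_i) = \deg(\shE)$ and
\eqref{choice} force $\deg(\shF_i) = 0$.

Let $\shQ$ be a quotient bundle of $\shF_i$ over the algebraic closure of
$\kappa(\fop)$. Then $F^{(e-i)*}(\shQ)(a)$ is a quotient of $\shE_\fop(a)$. It
is therefore globally generated and has non-negative degree, so
\[
p^{e-i}\deg(\shQ) \geq -rah > -p^{e-i}.
\]
Thus the integer $\deg(\shQ)$ is non-negative, and $\shF_i$ is semistable.

Among the $N+1$ bundles $\shF_0,\ldots,\shF_N$ two must be isomorphic, say
$\shF_i \cong \shF_j$ with $i<j$. Pulling back by $F^{e-i}$ gives
$\shE_\fop \cong F^{(j-i)*}(\shE_\fop)$, and Lemma \ref{periodic} applies. The
last assertion follows from Proposition \ref{count}.
\end{proof}

\begin{corollary}[Brenner-Kaid]
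\label{brennerkaid}
Let $c$ be any constant such that $N_r(C_\fop) \leq |\kappa(\fop)|^c$ for all
closed points $\fop$, for instance any $c \geq r^2(g+1)(4gr+1)$. If $\shE$ has
a Frobenius descent sequence $(\fop_n,e_n)_{n \in \NN}$ with
$e_n - |\kappa(\fop_n)|^c \to \infty$, then $\shE_0$ is semistable.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to any $n$ with $e_n - |\kappa(\fop_n)|^c \geq t$.
\end{proof}

\begin{remark}
The corollary covers every constant for which the statement of
\cite[Lemma 3.2]{deep} holds. One can also check directly, without using that
lemma, that the value found in its proof is covered. This value is $nms$,
where $\ell \geq 2g$ and
\[
s = r(\ell+1-g), \quad n = \ell s+1-g, \quad
m = (s-r-1)\ell s + (s-r)(\ell+1-g).
\]
For $r \geq 2$ and $g \geq 1$ we have $s \geq r(g+1) \geq r+2$ and
$\ell s \geq 4gr$. Hence $n \geq r$ and $m \geq 4gr+1$, so that
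$nms \geq c_0$. For example, $r=g=2$ and $\ell=4$ give $nms = 11592$, while
$c_0 = 204$. For $g=0$ the surjection in the proof of
Proposition \ref{count} is an isomorphism for reasons of rank, so
$N_r(C_\fop)=1$ and every $c \geq 0$ is admissible. For $r=1$ there is nothing
to prove, since line bundles are semistable.
\end{remark}

\end{document}
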